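\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\K}{\mathsf{K}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\LRB}{\mathsf{LRB}}
\newcommand{\RRB}{\mathsf{RRB}}
\DeclareMathOperator{\ini}{ini}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Saturation and epimorphic closure]{Saturation and epimorphic closure in varieties of semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Epimorphism, semigroup, saturated variety, left regular band, dominion}
\subjclass[2020]{20M07, 20M20, 18A20}

\begin{abstract}
A variety of semigroups is saturated when every semigroup epimorphism whose domain lies in it is surjective. The problem of determining these varieties dates from the early 1980s, and had been solved only for special classes, such as the permutative and the heterotypical varieties. We solve it in general: a variety is saturated exactly when it contains neither the variety of left regular bands, nor that of right regular bands, nor that of commutative semigroups in which all squares are zero. The main step adapts a tower construction used by Moraschini and Wannenburg for Heyting algebras. It shows that every semigroup embeds into one with an epic left regular subband. We also determine the identities preserved by epimorphisms, and characterize the epimorphically closed varieties in terms of their identities.
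\end{abstract}

\maketitle

\section{Introduction}

A homomorphism of semigroups $\varphi\colon U\to S$ is an \emph{epimorphism} if any two homomorphisms from $S$ to a third semigroup are equal as soon as they agree on $\varphi[U]$. Such a map need not be onto, as the inclusion of the additive semigroup of natural numbers into the integers shows. Except in the last section, epimorphisms are always taken in the category of all semigroups.

A variety $\K$ of semigroups is \emph{saturated} if every epimorphism with domain in $\K$ is surjective. It is \emph{epimorphically closed} if it meets the weaker demand that the codomain of every such epimorphism belongs to $\K$. An identity is \emph{preserved by epimorphisms} if the variety that it defines is epimorphically closed. The first results about these notions are Isbell's theorem that commutativity is preserved \cite{Isb66}, and the theorem of Howie and Isbell that epimorphisms out of inverse semigroups are onto \cite{HI67}.

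The problem of determining the saturated and the epimorphically closed varieties was taken up by Higgins and Khan in the early 1980s. A saturated variety must satisfy an identity $x_1\cdots x_n\approx w$ in which $w$ is not a rearrangement of $x_1\cdots x_n$ \cite{Hig84a}. This condition is also sufficient for commutative varieties \cite{Hig83b,Kha83}, for permutative varieties \cite{Kha85b}, and for heterotypical varieties, i.e., those satisfying an identity whose sides have different sets of variables \cite{Hig84a}. Moreover, permutation identities are preserved by epimorphisms \cite{Kha85a}, whereas nontrivial identities with a repeated variable on each side are not \cite{Hig84a}.

In general, the necessary condition is not sufficient. Higgins found a non-surjective epimorphism out of a band \cite{Hig83a}, and Trotter found one between bands \cite{Tro86}. On the positive side, epimorphisms out of generalized inverse semigroups \cite{Hig81} and out of finite regular semigroups \cite{HJ83} are onto. Later work has dealt with particular identities. For instance, $axy\approx ayxa$ and $axy\approx ayax$ are shown to define saturated varieties in \cite{NAB23}, where the general problem is recorded as unsolved.

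Here we prove that a variety is saturated if and only if it contains none of the three varieties
\begin{align*}
\LRB&\colon\quad x^2\approx x,\quad xyx\approx xy,\\
\RRB&\colon\quad x^2\approx x,\quad xyx\approx yx,\\
\N&\colon\quad xy\approx yx,\quad x^2y\approx x^2
\end{align*}
(Theorem \ref{Thm:main}). Consequently, saturation can be read off from any equational basis. We then determine the identities preserved by epimorphisms (Theorem \ref{Thm:identities}). Lastly, we show that a proper non-permutative variety is epimorphically closed only when it is saturated, and give an equational criterion for the permutative varieties (Theorems \ref{Thm:nonpermutative} and \ref{Thm:permutative}).

The guiding idea comes from Heyting algebras. There, varieties of finite depth have surjective epimorphisms \cite{BMR17}. Extending an example from \cite{BMR17}, Moraschini and Wannenburg \cite{MW20} obtained proper epic subalgebras by stacking finite blocks into an infinite tower. The elements missing from one block are pinned down with the help of later blocks, and no block is the last. They went on to show that, within the Kuznetsov--Ger\v{c}iu variety, such towers are the only obstruction to the surjectivity of epimorphisms. We follow the same plan, with blocks made of retractions of a set. Infinite iteration also appears in the semigroup examples of Higgins and Trotter. The point of the tower in Section \ref{Sec:retractions} is that its epic subsemigroup lies in a variety as small as $\LRB$, so that a matching positive theorem can be proved.

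\section{Words and identities}

For background on semigroups we refer to \cite{How95}. Given a semigroup $S$, we write $S^n$ for the ideal consisting of all products of $n$ elements, and $S^I$ for the monoid obtained by adjoining a new identity $1$. An element $a$ is \emph{regular} if $a=ata$ for some $t\in S$. A semigroup is \emph{regular} if all its elements are, and \emph{inverse} if, in addition, its idempotents commute. A \emph{band} is a semigroup of idempotents. The members of $\LRB$ and $\RRB$ are the \emph{left} and \emph{right regular bands}. A variety is \emph{proper} if it is not the variety of all semigroups.

Words are nonempty. A word is \emph{linear} if no variable occurs twice in it. A \emph{permutation identity} is an identity between two different linear words with the same variables, and a variety is \emph{permutative} if it satisfies one. We denote by $\ini(w)$ the word obtained from $w$ by keeping only the first occurrence of each variable. Keeping only the last occurrences gives $\fin(w)$.

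Let $L=\{1,g,h\}$ be the three-element band with identity $1$ in which $gh=g$ and $hg=h$, and let $R$ be its opposite. The following facts are standard.

\begin{Lemma}\label{Lem:words}
Let $v$ and $w$ be words.
\begin{enumerate}[\normalfont(i)]
\item $\LRB$ is generated by $L$, and satisfies $v\approx w$ if and only if $\ini(v)=\ini(w)$.
\item $\RRB$ is generated by $R$, and satisfies $v\approx w$ if and only if $\fin(v)=\fin(w)$.
\item $\N$ satisfies $v\approx w$ if and only if either both words are non-linear, or both are linear and have the same variables.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): We have $L\in\LRB$, and $\LRB$ satisfies $w\approx\ini(w)$ for every $w$. Suppose that $\ini(v)\ne\ini(w)$. If a variable occurs in just one of the words, send it to $g$. Otherwise, two variables make their first appearances in opposite orders, and we send them to $g$ and $h$. Sending the remaining variables to $1$, we refute $v\approx w$ in $L$. Item (ii) is dual.

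(iii): In a member of $\N$ every square is a zero, so the listed identities hold. For the converse, take the nonempty finite sets of variables together with a zero. Let the product of two sets be their union if they are disjoint, and zero otherwise. This semigroup belongs to $\N$, and the assignment $x\mapsto\{x\}$ refutes all the other identities.
\end{proof}

\begin{Lemma}\label{Lem:inverse}
A regular monoid with no submonoid isomorphic to $L$ or $R$ is inverse.
\end{Lemma}

\begin{proof}
A regular semigroup is inverse if each of its $\mathcal L$-classes and $\mathcal R$-classes contains only one idempotent \cite[Thm.\ 5.1.1]{How95}. Suppose that $g$ and $h$ are distinct $\mathcal L$-related idempotents. Then $gh=g$ and $hg=h$, so neither of them is $1$, and $\{1,g,h\}\cong L$. The case of $\mathcal R$ is dual.
\end{proof}

\section{Epic subsemigroups}

Let $U$ be a subsemigroup of $S$. The \emph{dominion} $\Dom(U,S)$ consists of the elements $d\in S$ such that any two homomorphisms from $S$ to a semigroup that agree on $U$ also agree at $d$. It is a subsemigroup containing $U$. We call $U$ \emph{epic} in $S$ if $\Dom(U,S)=S$. In this case $\varphi[U]$ is epic in $\varphi[S]$, for every homomorphism $\varphi$ defined on $S$.

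A semigroup is \emph{saturated} if it is not a proper epic subsemigroup of any semigroup. As varieties are closed under homomorphic images, a variety $\K$ is saturated exactly when all its members are. Likewise, $\K$ is epimorphically closed exactly when it contains every semigroup that has an epic subsemigroup in $\K$.

\begin{Theorem}[J.\ R.\ Isbell \cite{Isb66}; see {\cite[Sec.\ 8.3]{How95}}]\label{Thm:zigzag}
An element $d\in S$ belongs to $\Dom(U,S)$ if and only if $d\in U$ or there are $m\geq1$, $u_0,\dots,u_{2m}\in U$ and $x_1,y_1,\dots,x_m,y_m\in S$ such that
\begin{align*}
d&=u_0y_1, & u_0&=x_1u_1,\\
u_{2i-1}y_i&=u_{2i}y_{i+1}, & x_iu_{2i}&=x_{i+1}u_{2i+1} \qquad(1\leq i<m),\\
u_{2m-1}y_m&=u_{2m}, & x_mu_{2m}&=d.
\end{align*}
\end{Theorem}

Such a system is called a \emph{zigzag of length $m$} for $d$. The case $m=1$ yields
\begin{equation}\label{Eq:short}
u,\ xu,\ uy\in U\quad\Longrightarrow\quad xuy\in\Dom(U,S).
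\end{equation}
We record two familiar consequences of the theorem.

\begin{Lemma}\label{Lem:long}
Let $U$ be epic in $S$, and let $d\in S\smallsetminus U$.
\begin{enumerate}[\normalfont(i)]
\item There is a zigzag for $d$ in which no $x_i$ and no $y_i$ belongs to $U$.
\item $d\in U^nSU^n$ for every $n\geq1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): Take a zigzag of least length. Since $d\notin U$, we have $x_m,y_1\notin U$. Let $1\leq i<m$. The zigzag equations give $d=x_iu_{2i}y_{i+1}$. If $x_i\in U$, then $x_iu_{2i},u_{2i+1},\dots,u_{2m}$ are the elements from $U$ of a zigzag of length $m-i$ for $d$. If $y_{i+1}\in U$, then $u_0,\dots,u_{2i-1},u_{2i}y_{i+1}$ are those of a zigzag of length $i$. Both possibilities contradict minimality.

(ii): Every element outside $U$ has factorizations $uy$ and $xu'$ with $u,u'\in U$ and $x,y\notin U$. Apply the first $n$ times, and then the second $n$ times.
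\end{proof}

\section{Towers of retractions}\label{Sec:retractions}

Fix a nonempty set $Y_0$. Given $Y_n$, choose two disjoint sets of new points
\[
A_n=\{a_{p,q}\colon p,q\in Y_n\}\quad\text{and}\quad B_n=\{b_{p,q}\colon p,q\in Y_n\},
\]
each indexed bijectively by $Y_n\times Y_n$, and put $Y_{n+1}=Y_n\cup B_n\cup A_n$. The level $n$ of a point $a_{p,q}$ or $b_{p,q}$ will be clear from the context.

Let $P$ be the semigroup of all partial maps on $\bigcup_nY_n$ whose domain and image are contained in some $Y_n$. Maps are written on the right and composed from left to right. For $u\in P$ and a set $D$, we write $Du$ for the set of all defined values $pu$ with $p\in D$. The identity map of $D$ is denoted by $1_D$.

Call a set \emph{admissible} if it is a subset of some $B_n$ or a member of the chain
\[
Y_0\subseteq Y_0\cup B_0\subseteq Y_1\subseteq Y_1\cup B_1\subseteq Y_2\subseteq\cdots.
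\]
The sets $B_n$ are pairwise disjoint, and each member of the chain either contains $B_n$ or is disjoint from it. Hence the intersection of two admissible sets is admissible. Let $Q$ be the set of all $u\in P$ such that
\begin{enumerate}[\normalfont(Q1)]
\item $\im u$ is admissible, and $pu=p$ for every $p\in\im u$;
\item $Du\subseteq D$ for every admissible set $D$.
\end{enumerate}
In particular, $1_D\in Q$ whenever $D$ is admissible.

\begin{Lemma}\label{Lem:band}
$Q$ is a subsemigroup of $P$, and $Q\in\LRB$.
\end{Lemma}

\begin{proof}
Let $u,v\in Q$. Since $\im u$ is admissible, (Q2) gives
\[
\im(uv)=(\im u)v\subseteq\im u\cap\im v.
\]
The points of this intersection are fixed by both $u$ and $v$. So $\im(uv)=\im u\cap\im v$, and $uv$ satisfies (Q1). Condition (Q2) is clearly inherited by products. Finally, $u$ fixes $\im u$ pointwise, and $\im(uv)\subseteq\im u$. Therefore $uu=u$ and $uvu=uv$.
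\end{proof}

The next lemma shows that each level of the tower pins down all transformations of the level before it.

\begin{Lemma}\label{Lem:step}
Every total map $z\colon Y_n\to Y_n$ belongs to $\Dom(Q,P)$.
\end{Lemma}

\begin{proof}
Let $r_1,r_2,r_3$ be the maps with domain $Y_{n+1}$ that fix $Y_n\cup B_n$ pointwise and act on $A_n$ by
\[
a_{p,q}r_1=p,\qquad a_{p,q}r_2=b_{p,q},\qquad a_{p,q}r_3=q.
\]
They satisfy (Q1). An admissible set is contained in $Y_n\cup B_n$, or contains $Y_{n+1}$, or is disjoint from $Y_{n+1}$. In each case every $r_i$ maps it into itself, so $r_1,r_2,r_3\in Q$. The maps
\[
e=1_{Y_n}\quad\text{and}\quad g=1_G,\quad\text{where }G=\{b_{p,pz}\colon p\in Y_n\}\subseteq B_n,
\]
belong to $Q$ as well.

Define $x\in P$ with domain $Y_n$, and $y,y'\in P$ with domain $Y_n\cup B_n$, by
\[
px=a_{p,pz},\qquad py=b_{p,q}y=pz,\qquad py'=p,\qquad b_{p,q}y'=q
\]
for $p,q\in Y_n$. Then
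\begin{align*}
z&=ey, & e&=xr_1,\\
r_1y&=r_2y, & xr_2&=(xr_2)g,\\
gy&=gy', & (xr_2)g&=xr_2,\\
r_2y'&=r_3y', & xr_3&=ze,\\
ey'&=e, & ze&=z.
\end{align*}
Indeed, $r_1,r_2,r_3$ agree outside $A_n$. Both $r_1y$ and $r_2y$ send $a_{p,q}$ to $pz$, while both $r_2y'$ and $r_3y'$ send it to $q$. The maps $y$ and $y'$ agree on $G$, which is the image of $xr_2$. The other equalities are immediate.

This is a zigzag of length $4$ for $z$, with
\begin{align*}
(u_0,\dots,u_8)&=(e,r_1,r_2,g,g,r_2,r_3,e,e),\\
(x_1,\dots,x_4)&=(x,xr_2,x,z),\qquad (y_1,\dots,y_4)=(y,y,y',y').
\end{align*}
The result follows from Theorem \ref{Thm:zigzag}.
\end{proof}

\begin{Theorem}\label{Thm:tower}
Every semigroup embeds into a semigroup with an epic subsemigroup in $\LRB$. The same is true of $\RRB$.
\end{Theorem}

\begin{proof}
Given a semigroup $T$, carry out the construction with $Y_0=T^I$. Then $T$ embeds into $P$ by right translations. In view of Lemma \ref{Lem:band}, it suffices to show that $Q$ is epic in $P$.

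Let $w\in P$, and choose $n$ such that $Y_n$ contains its domain and image. Extend $w$ to a total map $z\colon Y_{n+1}\to Y_{n+1}$ by sending all the remaining points into $B_n$. Then $w=z1_{Y_n}$. Both factors lie in $\Dom(Q,P)$ by Lemma \ref{Lem:step}, and hence so does $w$.

For $\RRB$, apply this to the opposite of $T$ and take opposites again.
\end{proof}

\begin{Corollary}\label{Cor:bands}
A proper variety containing $\LRB$ or $\RRB$ is not epimorphically closed. In particular, neither $\LRB$ nor $\RRB$ is saturated.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{Thm:tower} to a free semigroup of infinite rank, which belongs to no proper variety.
\end{proof}

\begin{Remark}
Finitely generated left regular bands are finite, and finite regular semigroups are saturated \cite{HJ83}. Thus no finitely generated member of $\LRB$ can witness its failure to be saturated. This is the counterpart of the need for infinite depth in the examples of \cite{BMR17,MW20}.
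\end{Remark}

\section{Semigroups with zero squares}\label{Sec:nil}

The two propositions of this section are known. We prove the first by means of a second tower, which will be needed again in Section \ref{Sec:permutative}.

Let $X$ be a possibly empty set of variables. For $n\geq0$, let $T_n=\{t_\sigma\colon\sigma\in\{0,1,2\}^n\}$ be a set of new variables, and let $F_n$ be the free semigroup on $X\cup T_n$. We embed $F_n$ into $F_{n+1}$ by fixing $X$ and identifying
\[
t_\sigma=t_{\sigma0}\,t_{\sigma1}\,t_{\sigma2}.
\]
Put $F=\bigcup_nF_n$, and denote the only element of $T_0$ by $t_\varnothing$. Viewed in $F_n$, this element is a linear word in the variables of $T_n$.

Give each variable in $X$ the \emph{charge} $0$. Give $t_\sigma$ the charge $-1$ if $\sigma$ has an even number of entries equal to $1$, and the charge $1$ otherwise. This is compatible with the identifications, so it defines a homomorphism $\mu\colon F\to\langle\mathbb Z,+\rangle$. Let $F_{\geq0}$ be the subsemigroup of elements of non-negative charge.

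\begin{Lemma}\label{Lem:charge}
$F_{\geq0}$ is epic in $F$.
\end{Lemma}

\begin{proof}
It suffices to show that each generator $t_\sigma$ of charge $-1$ is in the dominion. Its factors $t_{\sigma0},t_{\sigma1},t_{\sigma2}$ have charges $-1,1,-1$, so \eqref{Eq:short} applies.
\end{proof}

\begin{Proposition}[P.\ M.\ Higgins \cite{Hig83b}; see also \cite{Kha83}]\label{Prp:N}
The variety $\N$ is not saturated.
\end{Proposition}

\begin{proof}
Let $\theta$ relate two elements of $F$ when, viewed as words in some $F_n$, they form an identity of $\N$. Then $\theta$ is a congruence, $F/\theta\in\N$, and the image of $F_{\geq0}$ is epic in $F/\theta$. By Lemma \ref{Lem:words}(iii), an element related to $t_\varnothing$ is a rearrangement of it in some $F_n$, and so has charge $-1$. Hence the image of $F_{\geq0}$ is proper.
\end{proof}

\begin{Proposition}[P.\ M.\ Higgins \cite{Hig84a}]\label{Prp:Brandt}
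There is a semigroup that satisfies no nontrivial identity and has an epic subsemigroup satisfying every identity whose two sides are non-linear.
\end{Proposition}

\begin{proof}
Let $G$ be a free group of infinite rank, and let $S=(\mathbb Z\times G\times\mathbb Z)\cup\{0\}$, where $(i,g,j)(j,h,l)=(i,gh,l)$ and all other products are $0$. Since $G$ embeds into $S$, no nontrivial identity holds in $S$.

Let $U$ consist of $0$ and the triples $(i,g,j)$ with $i<j$. In a nonzero product of elements of $U$, the first coordinates of the factors increase strictly. So every non-linear word is identically $0$ on $U$. Given $(i,g,j)\in S$, choose $k<j$ and $l>\max(i,k)$. Then \eqref{Eq:short} applies to the factorization $(i,g,j)=(i,g,k)(k,1,l)(l,1,j)$. Thus $U$ is epic in $S$.
\end{proof}

\section{Saturated varieties}

We turn to the proof that $\LRB$, $\RRB$ and $\N$ are the only obstructions to saturation. Let $U$ be a semigroup and $E$ its set of idempotents. We call $U$ \emph{almost locally inverse} if
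\begin{enumerate}[\normalfont({A}1)]
\item $U^n\subseteq UEU$ for some $n\geq1$;
\item every element of $eUf$ is regular in $U$, for all $e,f\in E$;
\item the idempotents of $eUe$ commute, for every $e\in E$.
\end{enumerate}
A regular semigroup satisfies (A1) and (A2) automatically, and is called \emph{locally inverse} if it satisfies (A3).

The varieties that do not contain $\N$ are those of \emph{finite index}, which were studied by Sapir and Sukhanov \cite{SS81}. We prove directly the facts about them that we need.

\begin{Lemma}\label{Lem:structure}
If a variety $\K$ contains none of $\LRB$, $\RRB$ and $\N$, then all its members are almost locally inverse.
\end{Lemma}

\begin{proof}
By Lemma \ref{Lem:words}(iii), $\K$ satisfies an identity
\begin{equation}\label{Eq:index}
x_1\cdots x_n\approx w
\end{equation}
in which $w$ is not a rearrangement of the left side. If some $x_i$ is missing from $w$, then substituting $x_i^2$ for $x_i$ shows that we may replace $w$ by $x_1\cdots x_i^2\cdots x_n$. So we may assume that every $x_i$ occurs in $w$. After substituting $x_1$ for any other variable, we may assume that $w$ has exactly the variables $x_1,\dots,x_n$, and that one of them is repeated. In particular, $w$ has length greater than $n$.

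Let $U\in\K$. Identifying all the variables in \eqref{Eq:index}, we see that every element of $U$ has an idempotent power.

(A1): Let $a_1,\dots,a_n\in U$, and let $C$ be the finite set of $n$-tuples with entries among $a_1,\dots,a_n$. For $c\in C$, let $\pi(c)$ be the product of its entries. Substituting $c$ into $w$ gives a sequence of length greater than $n$. If $c'\in C$ consists of its first $n$ entries, then $\pi(c)\in\pi(c')U$ by \eqref{Eq:index}.

Put $c_0=(a_1,\dots,a_n)$ and $c_{j+1}=c_j'$. There are $j<l$ with $c_j=c_l$. Hence $b=\pi(c_j)$ satisfies $b=bt$ for some $t\in U$. Thus $b=be$, where $e$ is an idempotent power of $t$. It follows that $a_1\cdots a_n\in bU^I\subseteq UEU$.

(A2): We first observe that, for $a\in U$ and $s,t\in U^I$,
\begin{equation}\label{Eq:stable}
a=sat\quad\Longrightarrow\quad a=s^ma=at^m\ \text{ for some }m\geq2.
\end{equation}
Indeed, $a=s^mat^m$ for every $m$, and we can choose $m\geq2$ so that $s^m$ and $t^m$ are both idempotent.

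Now let $a\in eUf$, and let $x_i$ be repeated in $w$. In \eqref{Eq:index}, substitute $a$ for $x_i$, $e$ for the variables of smaller index, and $f$ for those of larger index. We obtain $a=paqar$ for some $p,q,r\in U^I$. By \eqref{Eq:stable}, $a=a(qar)^m$ for some $m\geq2$, so $a=(aq)at$ for some $t\in U^I$. A second application gives $a=(aq)^{m'}a$ with $m'\geq2$. Thus $a\in aUa$.

(A3): By (A2), the monoid $eUe$ is regular, because $a=ata$ implies $a=a(ete)a$ for $a\in eUe$. By Lemma \ref{Lem:words}, neither $L$ nor $R$ belongs to $\K$. So $eUe$ is inverse, by Lemma \ref{Lem:inverse}.
\end{proof}

The next proposition extends Higgins' theorem on generalized inverse semigroups \cite{Hig81}. The induction at the end of its proof adapts the argument of Howie and Isbell for inverse semigroups \cite{HI67}.

\begin{Proposition}\label{Prp:saturated}
Every almost locally inverse semigroup is saturated.
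\end{Proposition}

\begin{proof}
Let $U$ be almost locally inverse. Given $e,f\in E$ and $v\in eUf$, condition (A2) provides $t\in U$ with $vtv=v$. Then $v'=fte$ satisfies $vv'v=v$, and $vv'\in eUe$ and $v'v\in fUf$ are idempotents. Using (A3), we obtain the following rules.
\begin{enumerate}[\normalfont(a)]
\item If $\varepsilon\in eUe$ is idempotent, then so is $\delta=v'\varepsilon v\in fUf$, and $\varepsilon v=v\delta$.
\item If $\delta\in fUf$ is idempotent, then so is $\varepsilon=v\delta v'\in eUe$, and $\varepsilon v=v\delta$.
\end{enumerate}
For (a), we have $v\delta=vv'\varepsilon v=\varepsilon vv'v=\varepsilon v$, and hence $\delta^2=v'\varepsilon(v\delta)=\delta$. Rule (b) is dual.

Suppose that $U$ is epic in $S$ and that there is some $d\in S\smallsetminus U$. Take a zigzag for $d$ as in Lemma \ref{Lem:long}(i). By Lemma \ref{Lem:long}(ii) and (A1), we can write
\[
x_i=s_ie_ib_i\quad\text{and}\quad y_i=c_if_it_i,
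\]
with $s_i,t_i\in S$, $e_i,f_i\in E$ and $b_i,c_i\in U$. Define elements of $U$ by
\begin{align*}
v_0&=u_0c_1f_1, & v_{2i-1}&=e_ib_iu_{2i-1}c_if_i\quad(1\leq i\leq m),\\
v_{2m}&=e_mb_mu_{2m}, & v_{2i}&=e_ib_iu_{2i}c_{i+1}f_{i+1}\quad(1\leq i<m).
\end{align*}
The zigzag equations yield
\begin{align*}
d&=v_0t_1, & v_0&=s_1v_1,\\
v_{2i-1}t_i&=v_{2i}t_{i+1}, & s_iv_{2i}&=s_{i+1}v_{2i+1}\qquad(1\leq i<m),\\
v_{2m-1}t_m&=v_{2m}.
\end{align*}
What we have gained is that $v_{2i-1}\in e_iUf_i$ for all $i$, and $v_{2i}\in e_iUf_{i+1}$ for $1\leq i<m$.

We claim that for each $1\leq i\leq m$ there is an idempotent $\varepsilon_i\in e_iUe_i$ such that
\[
s_i\varepsilon_i\in U\quad\text{and}\quad d=s_i\varepsilon_iv_{2i-1}t_i.
\]
For $i=1$, take $\varepsilon_1=v_1v_1'$. Then $s_1\varepsilon_1=v_0v_1'\in U$, and $s_1\varepsilon_1v_1t_1=v_0t_1=d$.

Suppose that $\varepsilon_i$ has been found, where $i<m$. By (a), there is an idempotent $\delta\in f_{i+1}Uf_{i+1}$ with $\varepsilon_iv_{2i}=v_{2i}\delta$. Put $\varepsilon_{i+1}=v_{2i+1}\delta v_{2i+1}'$. By (b), this is an idempotent of $e_{i+1}Ue_{i+1}$, and
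\[
s_i\varepsilon_iv_{2i}=s_iv_{2i}\delta=s_{i+1}v_{2i+1}\delta=s_{i+1}\varepsilon_{i+1}v_{2i+1}.
\]
The first term belongs to $U$, whence $s_{i+1}\varepsilon_{i+1}=(s_{i+1}v_{2i+1}\delta)v_{2i+1}'\in U$. Furthermore,
\[
d=s_i\varepsilon_iv_{2i-1}t_i=s_i\varepsilon_iv_{2i}t_{i+1}=s_{i+1}\varepsilon_{i+1}v_{2i+1}t_{i+1}.
\]
This proves the claim. For $i=m$ it gives $d=(s_m\varepsilon_m)v_{2m}\in U$, a contradiction.
\end{proof}

The classification now follows.

\begin{Theorem}\label{Thm:main}
For a variety $\K$ of semigroups with equational basis $\Sigma$, the following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item $\K$ is saturated.
\item $\K$ contains none of $\LRB$, $\RRB$ and $\N$.
\item Every member of $\K$ is almost locally inverse.
\item $\Sigma$ contains three identities $v_j\approx w_j$, not necessarily distinct, such that $\ini(v_1)\neq\ini(w_1)$, $\fin(v_2)\neq\fin(w_2)$, and one of $v_3,w_3$ is linear while the other is not a rearrangement of it.
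\end{enumerate}
\end{Theorem}

\begin{proof}
Subvarieties of saturated varieties are saturated, so Corollary \ref{Cor:bands} and Proposition \ref{Prp:N} give (i)$\Rightarrow$(ii). The implications (ii)$\Rightarrow$(iii) and (iii)$\Rightarrow$(i) are Lemma \ref{Lem:structure} and Proposition \ref{Prp:saturated}. Finally, $\K$ fails to contain a variety exactly when some member of $\Sigma$ fails in that variety. Hence (ii) and (iv) are equivalent by Lemma \ref{Lem:words}.
\end{proof}

\begin{Corollary}
\begin{enumerate}[\normalfont(i)]
\item There are exactly three minimal non-saturated varieties of semigroups, and every non-saturated variety contains one of them.
\item Whether a finite set of identities defines a saturated variety is decidable in polynomial time.
\item A variety consisting of regular semigroups is saturated if and only if its members are locally inverse. In particular, the saturated varieties of bands are exactly the varieties of normal bands.
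\end{enumerate}
\end{Corollary}

\begin{proof}
Apply conditions (ii), (iv) and (iii) of Theorem \ref{Thm:main}, respectively. For the first item, note that the three varieties are pairwise incomparable. For the last, recall that a band is locally inverse if and only if it is \emph{normal}, i.e., satisfies $xyzx\approx xzyx$ (see \cite{PR99}).
\end{proof}

\section{Identities preserved by epimorphisms}

In the absence of permutation identities, epimorphic closure is almost the same as saturation.

\begin{Theorem}\label{Thm:nonpermutative}
A non-permutative variety of semigroups is epimorphically closed if and only if it is saturated or is the variety of all semigroups.
\end{Theorem}

\begin{proof}
Sufficiency is clear. Let $\K$ be proper, non-permutative and epimorphically closed. By Corollary \ref{Cor:bands}, it contains neither $\LRB$ nor $\RRB$. It also omits the epic subsemigroup in Proposition \ref{Prp:Brandt}, so it satisfies a nontrivial identity with a linear side. This is not a permutation identity, and therefore it fails in $\N$. By Theorem \ref{Thm:main}, $\K$ is saturated.
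\end{proof}

To describe the identities preserved by epimorphisms, we need one further known result.

\begin{Theorem}[N.\ M.\ Khan \cite{Kha85a}]\label{Thm:Khan}
Every permutation identity is preserved by epimorphisms.
\end{Theorem}

\begin{Theorem}\label{Thm:identities}
Let $v$ and $w$ be different words. The identity $v\approx w$ is preserved by epimorphisms if and only if at least one of $v,w$ is linear, $\ini(v)\neq\ini(w)$, and $\fin(v)\neq\fin(w)$.
\end{Theorem}

\begin{proof}
The three conditions are necessary by Proposition \ref{Prp:Brandt}, Corollary \ref{Cor:bands} and Lemma \ref{Lem:words}. Suppose that they hold. If $v\approx w$ is a permutation identity, then Theorem \ref{Thm:Khan} applies. Otherwise, it defines a saturated variety by Theorem \ref{Thm:main}.
\end{proof}

For example, $xy\approx xyx$ and $xyz\approx xyxz$ are not preserved by epimorphisms, whereas $xyz\approx xzyxz$ is.

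\section{Permutative varieties}\label{Sec:permutative}

It remains to describe the permutative varieties that are epimorphically closed. Khan showed that a variety is epimorphically closed if it satisfies a permutation identity that moves the first or the last variable \cite{Kha85a}, and Higgins showed that some permutative varieties are not \cite{Hig84b}. We give a necessary and sufficient condition in terms of identities. In contrast with Theorem \ref{Thm:main}, we do not claim that it yields a decision procedure.

\begin{Theorem}[M.\ S.\ Putcha and A.\ Yaqub \cite{PY71}]
Every permutative variety satisfies, for some $k\geq1$, the identity
\begin{equation}\label{Eq:medial}
z_1\cdots z_k\,xy\,z_1'\cdots z_k'\approx z_1\cdots z_k\,yx\,z_1'\cdots z_k'.
\end{equation}
\end{Theorem}

For the rest of the section, fix a permutative variety $\K$ and such a number $k$. Let $\K^\sharp$ be the variety defined by \eqref{Eq:medial} together with all the identities
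\[
v\,z_1\cdots z_k\approx w\,z_1\cdots z_k\quad\text{and}\quad z_1\cdots z_k\,v\approx z_1\cdots z_k\,w,
\]
where $v\approx w$ holds in $\K$ and $z_1,\dots,z_k$ are new variables.

Suppose that $S$ satisfies \eqref{Eq:medial}, and that $x$ occurs $p\geq0$ times in a word $v$. Fix values in $S$ for the other variables, and write $v(s)$ for the value of $v$ when $x$ is sent to $s$. Then
\begin{equation}\label{Eq:move}
v(asb)\,z=v(ab)\,s^pz\qquad\text{for all }a,z\in S^k\text{ and }s,b\in S^I.
\end{equation}
This is because each of the $p$ displayed occurrences of $s$ is preceded by an element of $S^k$, so \eqref{Eq:medial} allows us to move it to the position just before $z$.

The following lemma is in the spirit of Khan's arguments in \cite{Kha85a}.

\begin{Lemma}\label{Lem:padded}
If $U\in\K$ is epic in $S$, then $S\in\K^\sharp$.
\end{Lemma}

\begin{proof}
By Theorem \ref{Thm:Khan}, $S$ satisfies \eqref{Eq:medial}. Let $v\approx w$ hold in $\K$. By symmetry, it suffices to prove that, under every assignment in $S$, we have $vz=wz$ for all $z\in S^k$. We use induction on the number of variables of $vw$ whose values lie outside $U$. If there are none, then $U\in\K$ gives the result.

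Otherwise, let $x$ be such a variable, occurring $p$ times in $v$ and $q$ times in $w$. We may assume that $p\geq1$. By Lemma \ref{Lem:long}(ii), the value of $x$ has the form $ad$ with $a\in U^k$ and $d\in S$. Put $c=v(a)\in S^k$. By the induction hypothesis, $cz=w(a)z$ for every $z\in S^k$. So \eqref{Eq:move} gives
\[
v(as)z=cs^pz\quad\text{and}\quad w(as)z=cs^qz
\]
for all $s\in S$ and $z\in S^k$.

On $S^I$, let $s\equiv s'$ mean that $csz=cs'z$ for all $z\in S^k$. By \eqref{Eq:medial}, this is a congruence with commutative quotient. Thus $s\mapsto s^p/{\equiv}$ and $s\mapsto s^q/{\equiv}$ are homomorphisms on $S$. They agree on $U$ by the induction hypothesis, so they agree at $d$. Hence $v(ad)z=w(ad)z$ for all $z\in S^k$.
\end{proof}

Write $v[x:=u]$ for the result of substituting the word $u$ for $x$ in $v$. We say that $x$ is \emph{periodic in} $v$ if, for some $m\geq1$ and $r\geq2$, the variety $\K^\sharp$ satisfies
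\[
v[x:=a_1\cdots a_m\,t\,b_1\cdots b_m]\approx v[x:=a_1\cdots a_m\,t^r\,b_1\cdots b_m],
\]
where the $a_i$, the $b_i$ and $t$ are distinct new variables. If this holds for some $m$, then it holds for all larger $m$, by substitution. It holds trivially when $x$ does not occur in $v$.

\begin{Theorem}\label{Thm:permutative}
The permutative variety $\K$ is epimorphically closed if and only if, for every identity $v\approx w$ of $\K$ and every variable $x$ of $vw$, at least one of the following holds.
\begin{enumerate}[\normalfont(i)]
\item $\K^\sharp$ satisfies $v[x:=t_1\cdots t_m]\approx w[x:=t_1\cdots t_m]$ for some $m\geq1$, where $t_1,\dots,t_m$ are distinct new variables.
\item $x$ is periodic in both $v$ and $w$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume the condition, let $U\in\K$ be epic in $S$, and let $v\approx w$ hold in $\K$. By Lemma \ref{Lem:padded}, $S\in\K^\sharp$. We verify $v\approx w$ in $S$ by induction on the number of variables of $vw$ whose values lie outside $U$. The base case is clear, so suppose that $x$ has a value $d\notin U$. If (i) holds, then we are done, because $d\in S^m$ by Lemma \ref{Lem:long}(ii).

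Suppose that (ii) holds, with a common $m\geq k$. Since $x$ occurs in $vw$, the semigroup $S$ satisfies an identity whose sides have different lengths. So there is $\ell\geq1$ such that $s^\ell$ is idempotent for every $s\in S$. Let $s\sim s'$ mean that $asb=as'b$ for all $a,b\in S^k$. This is a congruence with commutative quotient, so $\rho(s)=s^{\ell+1}/{\sim}$ defines a homomorphism on $S$. The semigroup $\rho[U]$ is commutative, regular, and epic in $\rho[S]$. By Proposition \ref{Prp:saturated}, $\rho[U]=\rho[S]$.

Write $d=asb$ with $a,b\in U^m$ and $s\in S$, and choose $u\in U$ with $\rho(u)=\rho(s)$. Raising to the power $j$, we get $s^j\sim u^j$ for all $j\geq\ell$. Let $r$ witness that $x$ is periodic in $v$, and let $j\geq\ell$ be a power of $r$. Then
\[
v(d)=v(as^jb)=v(au^jb)=v(aub).
\]
Similarly, $w(d)=w(aub)$. As $aub\in U$, the induction hypothesis gives $v(d)=w(d)$.

Conversely, let $\K$ be epimorphically closed, and consider an identity $v\approx w$ of $\K$ and a variable $x$ of $vw$. Form the tower $F$ of Section \ref{Sec:nil} over the set $X$ of the other variables of $vw$. Let $\theta$ be the congruence of $F$ generated by all evaluations in $F_{\geq0}$ of the identities of $\K$. The image of $F_{\geq0}$ belongs to $\K$, and is epic in $F/\theta$ by Lemma \ref{Lem:charge}. Hence $F/\theta\in\K$.

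Consequently, there is a sequence
\[
v[x:=t_\varnothing]=c_0,\ c_1,\ \dots,\ c_l=w[x:=t_\varnothing]
\]
in $F$ such that each step has the form
\[
c_i=\alpha_ig_i\beta_i,\qquad c_{i+1}=\alpha_ih_i\beta_i,
\]
where $\alpha_i,\beta_i\in F^I$ and $\langle g_i,h_i\rangle$ is a generating pair of $\theta$. Choose $n\geq k$ so that all these elements, and the values used to obtain the generating pairs, lie in $F_{n-k}^I$. From now on we regard them as words over $X\cup T_n$, allowing $\alpha_i$ and $\beta_i$ to be empty. Then $g_i\approx h_i$ holds in $\K$, and $\mu(g_i),\mu(h_i)\geq0$.

Call the $i$-th step \emph{padded} if $\alpha_i$ or $\beta_i$ contains a variable from $T_n$. By the choice of $n$, that word then has length at least $3^k\geq k$, so $c_i\approx c_{i+1}$ holds in $\K^\sharp$. Observe that the step is padded whenever $c_i$ or $c_{i+1}$ has negative charge. If all steps are padded, then (i) holds with $m=3^n$.

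Suppose that some step is not padded, so that some $c_j$ has non-negative charge. We show that $x$ is periodic in $v$. The same argument, applied to the reversed sequence, deals with $w$. We may assume that $x$ occurs in $v$, whence $\mu(c_0)<0$. Let $i$ be least such that $\mu(c_{i+1})\geq0$. The steps up to and including the $i$-th are padded. In particular, $c_0\approx c_i$ holds in $\K^\sharp$. By left--right symmetry, we may assume that $\beta=\beta_i$ has length at least $k$.

The words $g=\alpha_ig_i$ and $h=\alpha_ih_i$ form an identity of $\K$ and have different charges. So some $t\in T_n$ occurs $p$ times in $g$ and $q$ times in $h$, with $p\neq q$. Put $r=|p-q|$, and let $t$ occur $p'$ times in $\beta$.

Take any $S\in\K^\sharp$. Fix $a,b\in S^k$ and values for the variables other than $t$, and regard our words as functions of $t$. Then $g(ab)z=h(ab)z$ for all $z\in S^k$. Since $t$ occurs in $g$ or in $h$, at least one of $g(ab),h(ab)$ belongs to $S^k$. Call it $c$. By \eqref{Eq:move}, for $s\in S$ and $z\in S^k$,
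\[
cs^pz=g(asb)z=h(asb)z=cs^qz.
\]
Hence $cs^jz=cs^{j+r}z$ for all $j\geq p$ and $z\in S^k$. Using \eqref{Eq:move} and its dual, we also have
\[
c_i(asb)=g(asb)\,\beta(asb)=cs^p\beta(asb)=cs^{p+p'}\beta(ab).
\]
Since $\beta(ab)\in S^k$, it follows that $c_i(asb)=c_i(as^{r+1}b)$. The same equality then holds for $c_0$. But $c_0$ is obtained from $v$ by replacing $x$ with a linear word in new variables, one of which is $t$. Therefore $x$ is periodic in $v$, as required.
\end{proof}

\begin{Remark}
To illustrate the criterion, let $\K$ be defined by $zxyz'\approx zyxz'$ and $yxy\approx y^2xy$, and take $k=1$. In $\K$, a linear word is equal only to its rearrangements with the same first and last variables. Every proper factor of $yt_1\cdots t_my$ is linear, so in $\K^\sharp$ this word is equal only to those obtained by permuting the $t_i$. Thus both (i) and (ii) fail for the identity $yxy\approx y^2xy$ and the variable $x$, and $\K$ is not epimorphically closed.
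\end{Remark}

\section{Monoids}

Saturation can also be defined for varieties of monoids, using epimorphisms in the category of monoids. The answer then takes a simpler form.

\begin{Corollary}
A variety of monoids is saturated if and only if all its members are inverse.
\end{Corollary}

\begin{proof}
Suppose that two semigroup homomorphisms from a monoid into a semigroup $T$ send $1$ to the same idempotent $e$. Then they are monoid homomorphisms into $eTe$. So a monoid epimorphism is also a semigroup epimorphism, and sufficiency follows from Proposition \ref{Prp:saturated}.

Conversely, let $\K$ be a saturated variety of monoids. If $U$ is a proper epic subsemigroup of $S$, then $U^I$ is a proper epic submonoid of $S^I$. By Corollary \ref{Cor:bands}, $\K$ contains neither all the left regular band monoids nor all the right regular ones. The proof of Lemma \ref{Lem:words} applies to monoid identities as well, so $L,R\notin\K$.

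By Proposition \ref{Prp:N}, $\K$ also omits some commutative monoid satisfying $x^2\approx x^3$. Hence it satisfies an identity in which some variable occurs $p$ times on one side and $q$ times on the other, where $p<q$ and $p\leq1$. Sending the other variables to $1$, we obtain $x\approx x^j$ for some $j\geq2$. So the members of $\K$ are regular, and they are inverse by Lemma \ref{Lem:inverse}.
\end{proof}

\end{document}
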